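\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmMain}{Theorem \ref{thm_main}}
\newtheorem*{thmRN}{Theorem \ref{thm_RN}}
\newtheorem*{thmJSJ}{Theorem \ref{thm_complete}}
\newtheorem*{thmFG}{Theorem \ref{thm_fg}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\VPC}{\mathrm{VPC}}
\newcommand{\cala}{\mathcal A}
\newcommand{\calh}{\mathcal H}
\newcommand{\calp}{\mathcal P}
\newcommand{\calw}{\mathcal W}
\newcommand{\calx}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{^{-1}}
\newcommand{\es}{\emptyset}
\newcommand{\bo}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Regular neighbourhoods of almost invariant sets\\ of arbitrary lengths}
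\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any finitely presented group, the almost invariant sets over virtually polycyclic subgroups with Hirsch length in a prescribed set have a regular neighbourhood in the sense of Scott and Swarup. We obtain it from a JSJ tree as a tree of cylinders. This was known for a single length, assuming that the group has no splitting over a shorter subgroup. We also show that finite generation does not suffice.
\end{abstract}

\section{Introduction}

The regular neighbourhood of Scott and Swarup \cite{SS} is a counterpart, for a finitely presented group $G$, of the characteristic submanifold of a 3-manifold. Almost invariant subsets of $G$ play the part of immersed surfaces. The regular neighbourhood is a canonical splitting enclosing all those which lie over a virtually polycyclic (VPC) subgroup of Hirsch length $n$. Guirardel and Levitt \cite{GL} identified it with the tree of cylinders of a JSJ splitting.

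Both theorems require that $G$ does not split over a VPC subgroup of length less than $n$. To handle two lengths, Scott and Swarup enclose the sets of length $n$ together with those sets of length $n+1$ \emph{which cross none of them}. They iterate this for virtually abelian subgroups, and show that for polycyclic subgroups the iteration breaks down at the third step. They point out that they do not obtain a decomposition enclosing all sets of lengths 1 and 2, and that such a decomposition cannot in general refine the one for length 1. Their recent paper \cite{SSrel} gives relative versions of these results, and suggests extending the approach of Guirardel and Levitt to several lengths.

Here we remove the hypothesis on splittings and allow any set of lengths, keeping all almost invariant sets.

Fix a non-empty set $I\subset\N=\{0,1,\dots\}$, and let $n=\sup I\le\infty$. Let $\cala$ be the family of VPC subgroups with length in $I$. Take a JSJ tree $T_J$ over the VPC subgroups of length at most $n$, and erase its vertices of valence 2. Collapse the edges whose stabilizer is not virtually contained in a group of $\cala$ (there is no such edge if $I$ is an initial segment of $\N$). For $H\in\cala$, let $Y_H$ be the convex hull of the \emph{midpoints} of the edges whose stabilizer is virtually contained in $H$. Merging the subtrees $Y_H$ whenever they share a half-edge produces \emph{cylinders}. The \emph{tree of cylinders} $T_c$ is obtained by replacing each cylinder by the cone on its boundary (see Subsection \ref{sec_cyl}).

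\begin{thmMain}
For every finitely presented group $G$ and every non-empty $I\subset\N$, the regular neighbourhood of all almost invariant sets over VPC subgroups with length in $I$ is a tree. It is equivariantly isomorphic to a subdivision of $T_c$.
\end{thmMain}

Thus $T_c$ does not depend on $T_J$, and it is invariant under automorphisms of $G$. Taking $I=\{1,2\}$ gives the decomposition mentioned above, and $I=\N$ gives one splitting for all VPC subgroups at once. If $I=\{n\}$ and $G$ has no shorter splitting, then $T_c$ is, up to subdivision, the tree of cylinders for commensurability of \cite{GLcyl}, and we get the main theorem of \cite{GL}. At the other extreme, $T_c$ is a point if $G$ splits over a finite group.

As in \cite{GL}, the proof has a combinatorial half (Section \ref{sec_reg}) and a structural half (Section \ref{sec_jsj}). They are linked by the notion of a \emph{complete} tree (Definition \ref{dfn_complete}). Roughly speaking, a tree is complete if almost invariant sets can only cut through it at quadratically hanging (QH) vertices and in VPC pieces.

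\begin{thmRN}
Let $G$ be finitely generated, and let $T_0$ be a complete tree. Then the regular neighbourhood of all almost invariant sets over groups of $\cala$ is equivariantly isomorphic to a subdivision of the tree of cylinders of $T_0$.
\end{thmRN}

The difficulty is that the sets attached to a cylinder no longer form a Boolean algebra, since their groups need not be commensurable. Separability of subgroups of polycyclic groups provides enough crossings to make up for this.

\begin{thmJSJ}
If $G$ is finitely presented, every JSJ tree over the VPC subgroups of length at most $n$ is complete.
\end{thmJSJ}

The proof requires an algebraic torus theorem for vertex groups, relative to incident edge groups which may be shorter than the sets under study. We deduce what we need from the absolute case \cite{DS,SS,GL}, by first enlarging the short edge groups. This step (Proposition \ref{prop_rel}) is close to the relative torus theorem of \cite{SSrel}, which we do not use.

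The one remaining hypothesis cannot be weakened to finite generation, even in the setting of \cite{SS,GL}.

\begin{thmFG}
There is a one-ended group with three generators for which the regular neighbourhood of all almost invariant sets over two-ended subgroups is a disconnected graph.
\end{thmFG}

\section{Preliminaries}\label{sec_prel}

The group $G$ is finitely generated, with a left-invariant word metric. For subgroups, $A\preceq B$ means that $A\cap B$ has finite index in $A$. The \emph{length} of a VPC group is its Hirsch length. Subgroups of a VPC group are finitely presented and separable, and those of infinite index have smaller length \cite{Seg}.

\subsection{Trees}

Trees are simplicial, and actions have no inversion unless we say otherwise. They are minimal, except when obtained by restricting to a subgroup. A \emph{half-tree} is a component of the complement of an open edge, and a \emph{branch} at a vertex is a component of its complement. By minimality each edge lies on an axis, so each half-tree meets every orbit of edges.

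A VPC group acting on a tree is elliptic or preserves a unique line, which is an axis. In the second case each elliptic subgroup virtually fixes the line pointwise. If edge stabilizers are VPC, so is the stabilizer of any line.

A tree is \emph{relative} to a family $\calp$ of subgroups if these are elliptic. Fix $\calp$ and a class of edge stabilizers closed under conjugating and taking subgroups. A tree is \emph{universally elliptic} if its edge stabilizers are elliptic in all trees under consideration. It is a \emph{JSJ tree} if moreover it dominates (maps equivariantly to) every universally elliptic tree. JSJ trees exist if $G$ is finitely presented and $\calp$ is a finite family of finitely generated groups \cite[Theorems 2.16 and 2.20]{GLjsj}.

\subsection{Almost invariant subsets}

A subset of $G$ is \emph{$H$-finite} if it lies in a bounded neighbourhood of the subgroup $H$. A set which is $H$-finite and $K$-finite is $(H\cap K)$-finite. Given $X\subset G$, let $X^*$ be its complement, and $\bo X$ the set of endpoints of the edges of the Cayley graph joining $X$ to $X^*$. We think of $X$ and $X^*$ as two \emph{colours}.

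The set $X$ is \emph{almost invariant over $H$} if $HX=X$ and $\bo X$ is $H$-finite. It is \emph{trivial} if $X$ or $X^*$ is $H$-finite. A set differing from $X$ by an $H$-finite set is \emph{equivalent} to $X$. A non-trivial $X$ determines $H$ up to commensurability. In this paper $H$ is always VPC, and its length is called the \emph{length of $X$}.

\begin{lem}[compare \cite{Sco}]\label{lem_balls}
Let $X,X'$ be non-trivial, over $H,H'$. Then $X\cap X'$ fails to be $H$-finite if and only if it contains arbitrarily large balls.
\end{lem}

\begin{proof}
As $H$ has infinite index, an $H$-finite set does not contain arbitrarily large balls. Conversely, fix $r$. Since $\bo X'$ is $H'$-finite and $X'$ is not, there is $R$ such that each point of $X'$ is $R$-close to the centre of an $r$-ball contained in $X'$. Apply this to a point of $X\cap X'$ at distance more than $R+r$ from $\bo X$.
\end{proof}

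We call $X\cap X'$ \emph{small} if it is $H$-finite; by the lemma this is symmetric. We write $X\le X'$ if $X\cap X'^*$ is small, and $X<X'$ if moreover the sets are not equivalent. They \emph{cross} if none of the four intersections of $X$ or $X^*$ with $X'$ or $X'^*$ is small.

An element $g$ \emph{traverses} $X$ if, possibly after inverting $g$, one has $g^i\in X$ and $g^{-i}\in X^*$ for all large $i$. If a non-zero power of $g$ lies in $H$, the colour of $g^i$ is periodic. If not, $g^ix$ leaves every neighbourhood of $H$, so it has a limiting colour as $i\to+\infty$ and as $i\to-\infty$, independent of $x\in G$. This has the following consequences.
\begin{itemize}
\item Traversing is unaffected by replacing $X$ by an equivalent set, or $g$ by a non-zero power.
\item An element traversing a Boolean combination of finitely many almost invariant sets traverses one of them.
\item If $g$ traverses $X$, with $g^i\in X$ for large $i$, the sets $g^i(X\setminus gX)$ cover $G$.
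\item If $X$ is non-trivial and an element of $H$ traverses $U$, then $X$ crosses $U$.
\end{itemize}

For any subgroup $P$, the set $X\cap P$ is almost invariant in $P$, over $H\cap P$. The next lemma is classical (see \cite{Hou}).

\begin{lem}\label{lem_half}
Let $P$ be VPC. Then $X\cap P$ is non-trivial if and only if an element of $P$ traverses $X$. In this case there are a normal subgroup $P_0$ of finite index in $P$, and a non-zero homomorphism $\phi:P_0\to\Z$, such that $\ker\phi$ is a finite index subgroup of $H\cap P$ and $X\cap P_0$ is equivalent to $\phi\m(\N)$.
\end{lem}

\begin{proof}
It suffices to construct $\phi$ when $X\cap P$ is non-trivial. Let $K=H\cap P$, and let $N$ be an infinite free abelian normal subgroup of $P$. If $N\preceq K$, we may assume $N\subset K$, and we use induction on length in $P/N$.

Otherwise the orbits of $N$ in $K\backslash P$ are infinite. Only finitely many of them contain both colours. Call an orbit mixed if both colours occur in it infinitely often; this property is invariant under $P$. If no orbit is mixed, a finite change makes the colouring $N$-invariant. It is then $P$-invariant, because a finite $N$-invariant set is empty, and this contradicts non-triviality.

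So all orbits are mixed. Hence $KN$ has finite index in $P$, and the abelian group $N/(N\cap K)$ has more than one end, so has rank one. The subgroup $K_0$ of $K$ centralizing $N/(N\cap K)$ has finite index in $K$. It is normal in $K_0N$, with quotient $N/(N\cap K)$. This yields $\phi$, and $X\cap P_0$ descends to a non-trivial almost invariant subset of $\Z$.
\end{proof}

Following \cite{SSrel}, we say that $X$ is \emph{adapted} to a finitely generated subgroup $P$ if it is equivalent to an $H$-invariant set $X'$ with $X'P=X'$. No conjugate of an element of $P$ then traverses $X$.

\emph{The converse holds when $P$ is VPC.} Indeed, Lemma \ref{lem_half} then shows that each double coset $HgP$ has a single colour outside an $H$-finite set. Only finitely many double cosets contain both colours, and we recolour those.

\subsection{Trees of spaces}

Let $T$ be a tree with finitely generated edge stabilizers, hence finitely generated vertex stabilizers. Choose a graph $\Delta$ with a free cocompact action of $G$, and an equivariant surjection $\Delta\to T$ sending each edge to a vertex or an edge, such that the preimage $\Delta_A$ of any subtree $A$ is connected. Up to equivalence, an almost invariant set over $H$ is the same as an $H$-invariant colouring of the vertices of $\Delta$ with finitely many $H$-orbits of two-coloured edges. The set $\Delta_e$ of edges over an edge $e$ is $H$-finite if and only if $G_e\preceq H$.

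The two sides of $e$ define non-trivial sets $Z_e,Z_e^*$ over $G_e$. An element traverses $Z_e$ if and only if it is hyperbolic and its axis contains $e$.

We say that $X$ \emph{cuts} a vertex $v$ if $X\cap G_v$ is non-trivial. Otherwise $\Delta_v$ has a single colour outside an $H$-finite set.

Conversely, let $X_v\subset G_v$ be almost invariant over $H$ and adapted to the stabilizers of the edges at $v$. Let $e_j$ represent the $G_v$-orbits of these edges, and let $X_j$ be an $H$-invariant set equivalent to $X_v$ with $X_jG_{e_j}=X_j$. Colour $\Delta_v$ according to $X_v$. For $g\in G_v$, give everything over the branch containing $ge_j$ the colour of $g$ in $X_j$. This defines an almost invariant subset of $G$ over $H$, the \emph{extension} of $X_v$. It cuts no vertex other than $v$, and an element fixing an edge does not traverse it.

\subsection{Quadratically hanging groups}

A group $\Gamma$ with a family of subgroups $\calp$ is \emph{QH} if there is an exact sequence $1\to F\to\Gamma\to\Sigma\to1$ with the following properties. The \emph{fibre} $F$ is VPC. The group $\Sigma$ is a non-elementary convex cocompact group of isometries of $\mathbb H^2$. The image of each $P\in\calp$ is finite or preserves a \emph{boundary geodesic}, that is, a boundary component of the convex hull of the limit set $\Lambda$. For a vertex of a tree, $\calp$ consists of the incident edge groups.

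Let $F$ have length $k-1$. The VPC subgroups of $\Gamma$ have virtually cyclic image. They therefore have length at most $k$, and those of length $k$ virtually contain $F$.

An axis of $\Sigma$ is \emph{interior} if it is not a boundary geodesic. The elements of $\Gamma$ sending a base point into a given side of an interior axis form a non-trivial almost invariant set of length $k$, which we call a \emph{half-plane set}. It is traversed precisely by the elements whose axis crosses the given one, so it is adapted to the groups of $\calp$. Recall that $\Lambda$ is perfect, and that pairs of endpoints of axes are dense in $\Lambda\times\Lambda$.

\subsection{Cross-connected components and regular neighbourhoods}

We use the formulation of \cite[Subsection 2.4]{GL}. Let $\calx$ be a $G$-invariant family of non-trivial almost invariant sets. Crossing, equivalence and complementation generate an equivalence relation on $\calx$. Its classes are the \emph{cross-connected components} (CCC's), and they form a set $\calh$.

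Given distinct $C_1,C_2,C_3\in\calh$, one says that $C_2$ is \emph{between} $C_1$ and $C_3$ if $X_1\le X_2\le X_3$ for some $X_i\in C_i$. (One gets true inclusions by shrinking $X_1$ and enlarging $X_3$ within their equivalence classes.) A \emph{star} is a maximal subset of $\calh$, with at least two elements, no two of which have a CCC between them. The \emph{regular neighbourhood} $RN(\calx)$ is the bipartite graph joining each star to its elements. We take it to be a point if $|\calh|\le1$.

\begin{rem}[{\cite[Remark 2.3]{GL}}]\label{rem_star}
Suppose that $\calh$ embeds in a tree $R$ without terminal vertices, that betweenness in $\calh$ agrees with betweenness in $R$, and that $\calh$ meets each closed edge in a non-empty finite set. Then stars correspond to components of $R\setminus\calh$, and $RN(\calx)$ is a subdivision of $R$.
\end{rem}

\section{Regular neighbourhoods as trees of cylinders}\label{sec_reg}

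Let $I$, $n$ and $\cala$ be as in the introduction, and let $\calx$ be the family of all non-trivial almost invariant sets over groups of $\cala$. Let $T_0$ be a tree whose edge stabilizers are VPC of length at most $n$.

Unless $T_0$ is a point or a line, we normalize it by erasing the vertices of valence 2 and then subdividing each edge once. The new vertices are called \emph{midpoints}, and the new edges \emph{half-edges}. Each half-edge joins a midpoint to a vertex of valence at least 3. The stabilizer of a midpoint is commensurable with those of its two half-edges.

\subsection{Cylinders and complete trees}\label{sec_cyl}

For a subgroup $H$, let $M_H$ be the set of midpoints $m$ with $G_m\preceq H$. Whenever a midpoint belongs to no $M_H$ with $H\in\cala$, collapse its two half-edges. The resulting tree $T$ is a point or is again normalized.

For $H\in\cala$, let $Y_H\subset T$ be the convex hull of $M_H$. Among the $Y_H$ which contain a half-edge, consider the equivalence relation generated by sharing a half-edge. The union of the members of a class is a subtree $Y$, called a \emph{cylinder}. Its \emph{boundary} $\bo Y$ is the set of vertices of $Y$ incident to a half-edge not in $Y$. A half-edge lies in at most one cylinder, and possibly in none.

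\begin{lem}\label{lem_cyl}
Let $Y$ be a cylinder.
\begin{enumerate}
\item If the half-edges of $Y$ at a vertex $w$ are divided into two non-empty classes, there are $H\in\cala$ and points $m,m'\in M_H$ lying in branches at $w$ of different classes.
\item If $Y\ne T$, then $Y$ is the convex hull of $\bo Y$, and $|\bo Y|\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
If the first assertion failed, each $Y_H\subset Y$ would only meet branches of one class. Two of them sharing a half-edge would have the same class, contrary to the definition of $Y$.

Suppose that $Y$ contains a half-tree $W$. Take $g$ whose axis contains the half-edge bounding $W$. Then $gY=Y$, and the sets $g^iW$ cover $T$, so $Y=T$. Thus, if $Y\neq T$, each half-edge of $Y$ has points of $\bo Y$ on both sides. Finally, $Y$ contains two half-edges at some vertex $w$ of valence at least 3. Each gives a point of $\bo Y$. A third half-edge at $w$ gives another, which is $w$ itself if that half-edge is not in $Y$.
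\end{proof}

The \emph{tree of cylinders} $T_c$ is obtained from $T$ by replacing each cylinder $Y$ by the cone on $\bo Y$, and then erasing the vertices of valence 2 (this may create inversions). The cone point is still denoted by $Y$; by the lemma it is not erased. If $T_0$ is a point or a line, $T_c$ is a point by definition.

Call a VPC subgroup \emph{firm} if every almost invariant set of length at most $n$ is adapted to it. This property passes to subgroups and to commensurable groups. Let $S$ be obtained from $T_0$ by collapsing the edges whose stabilizer is not firm.

\begin{dfn}\label{dfn_complete}
The tree $T_0$ is \emph{complete} if each vertex $v$ of $S$ is of one of the following types:
\begin{enumerate}
\item no almost invariant set of length at most $n$ cuts $v$;
\item $G_v$ is VPC;
\item $v$ is QH, the group $G_v$ is elliptic in $T_0$, and $X\cap G_v$ is equivalent to a half-plane set whenever $X$ has length at most $n$ and cuts $v$.
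\end{enumerate}
\end{dfn}

\begin{thm}\label{thm_RN}
If $T_0$ is complete, $RN(\calx)$ is equivariantly isomorphic to a subdivision of $T_c$.
\end{thm}

We first dispose of two cases. If $G$ is VPC, then $T_0$ is a point or a line. By Lemma \ref{lem_half}, two sets of $\calx$ either cross or are equivalent up to complementation, so $|\calh|\le1$.

If $G$ is not VPC and $S$ is a point, then $T_0$ is a point by completeness, and $\calx$ is empty or consists of half-plane sets up to equivalence. Two distinct interior axes cross each other or cross a common third one, so again $|\calh|\le1$.

For the rest of this section $T_0$ is complete, $G$ is not VPC, and $S$ is not a point.

\subsection{Colouring ends}

Let $R$ be $T_0$ or $T$, and assume that it is not a point. An end of $R$ is \emph{aperiodic} if it is not an endpoint of an axis. Each half-tree has uncountably many ends, hence uncountably many aperiodic ones.

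Let $X$ be almost invariant over $H$. The two-coloured edges of $\Delta$ project into a bounded neighbourhood of a point or an axis. So every aperiodic end belongs to a half-tree $W$ such that $\Delta_W$ has a single colour, and we give the end this colour. Let $\Omega(X)$ be the set of aperiodic ends with the colour of $X$. Then $\Omega(X^*)$ is the complement of $\Omega(X)$, and $\Omega(X)$ only depends on the equivalence class of $X$.

\begin{lem}\label{lem_ends}
For non-trivial $X,X'$, the set $X\cap X'$ is small if and only if $\Omega(X)\cap\Omega(X')=\es$.
\end{lem}

\begin{proof}
If there is a common end, $X\cap X'$ contains some $\Delta_W$. This set is not $H$-finite, because $W$ does not lie in a bounded neighbourhood of a line.

Conversely, suppose that $X\cap X'$ is not small. The two-coloured edges for $X$ and $X'$ project into the $d$-neighbourhood of the union of two lines, for some $d$. Choose five disjoint half-trees $W_i$, half-trees $W_i'\subset W_i$ at distance more than $d$ from the complement of $W_i$, and vertices $y_i\in\Delta_{W_i'}$. By Lemma \ref{lem_balls}, there is $g$ such that all $gy_i$ lie in $X\cap X'$. A line meets at most two of the $gW_i$, so one of them misses both lines. For this $i$ we have $\Delta_{gW'_i}\subset X\cap X'$.
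\end{proof}

Thus $X\mapsto\Omega(X)$ turns equivalence into equality and $\le$ into inclusion. It turns crossing into crossing of subsets (all four intersections are non-empty).

Midpoints of $S$ are never cut by a set of length at most $n$, as their stabilizers are firm. For any other vertex $v$ of $S$, let $T_v$ be its preimage in $T_0$, and $M_v$ the set of midpoints adjacent to $v$, viewed in $T_0$. Note that $|M_v|\ge3$.

\begin{lem}\label{lem_change}
Let $X\in\calx$ be over $H$. A line of $T_0$ joining two aperiodic ends of different colours contains a point of $M_H$, or two points of $M_v$ for some vertex $v$ of $S$ cut by $X$.
\end{lem}

\begin{proof}
If $T_v$ is not a point, some element of $G_v$ traverses a set of length at most $n$, so $v$ is of type 2 or 3. Since $G_v$ acts cocompactly on $T_v$, this subtree is within bounded distance of a point or an axis. The given line therefore projects onto a line $\ell\subset S$.

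Suppose that the conclusion fails. For each vertex $w\in\ell$, the set $\Delta_w$ is not $H$-finite and has a single colour outside an $H$-finite set; call it the colour of $w$. For each half-edge $\eps\subset\ell$, the set $\Delta_\eps$ is not $H$-finite, so the endpoints of $\eps$ have the same colour. The colour is thus constant along $\ell$. Far out it is the colour of the corresponding end, a contradiction.
\end{proof}

\subsection{Vertices which are cut}

A vertex $v$ of type 3, with fibre $F$ of length $k-1$, is called \emph{free} if $k\in I$ and $M_F=\es$. The stabilizer of a half-edge $\eps$ of $S$ at a free vertex has infinite image in $\Sigma$, so it determines a boundary geodesic $b(\eps)$.

\begin{lem}\label{lem_free}
A free vertex $v$ is a vertex of $T_0$ and of $T$, with the same incident half-edges. Two distinct half-edges $\eps,\eps'$ at $v$ lie in a common cylinder if and only if $b(\eps)=b(\eps')$.
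\end{lem}

\begin{proof}
Suppose that $T_v$ contains a half-edge $\eta$. As $G_\eta$ is not firm, one of its elements traverses a half-plane set, so the image of $G_\eta$ is a two-ended group with interior axis. The group $G_v$ fixes a point of $T_v$, and $\eta$ separates this point from some half-edge $\eps$ of $S$ incident to $v$. Then $G_\eps\subset G_\eta$, so the axis of $G_\eta$ is $b(\eps)$, a contradiction. Thus $T_v$ is a point.

The stabilizer $B\subset G_v$ of a boundary geodesic $b$ has length $k$, and $M_B$ contains the midpoints of all $\eps$ with $b(\eps)=b$. This proves the first assertion and the ``if'' part of the second.

If the ``only if'' part fails, Lemma \ref{lem_cyl} provides $H\in\cala$ and $m,m'\in M_H$ lying beyond half-edges $\eps,\eps'$ with $b(\eps)\ne b(\eps')$. Some finite index subgroups $A\subset G_m\cap H$ and $A'\subset G_{m'}\cap H$ fix a common point $x$. If $A$ fixes $v$, it fixes $\eps$ and has infinite image (as $M_F=\es$), so its axis is $b(\eps)$. The same applies to $A'$. Since $\langle A,A'\rangle$ is VPC, one of the two groups, say $A'$, does not fix $v$. Then $x$ and $m'$ lie in the same branch at $v$. So $A$ fixes both $\eps$ and $\eps'$, which is impossible.
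\end{proof}

A free vertex is therefore a vertex of $T_c$. Its incident edges in $T_c$ correspond to the geodesics $b(\eps)$.

\begin{lem}\label{lem_cut}
Suppose that $X\in\calx$, over $H$, cuts a vertex $v$ of $S$. Then one of the following holds.
\begin{enumerate}
\item $|M_H|\ge2$, the points of $M_v$ remain midpoints in $T$, and they belong to the cylinder containing $Y_H$.
\item $v$ is free, and the ends of the branch containing a half-edge $\eps$ at $v$ belong to $\Omega(X)$ if and only if $b(\eps)$ lies in the half-plane defining $X\cap G_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G_v$ is VPC. No element of an incident edge group traverses $X$, so $M_v\subset M_H$ by Lemma \ref{lem_half}, and we are in the first case.

Now let $v$ be of type 3. Then $H\cap G_v$ contains an element $h$ with interior axis. No non-zero power of $h$ fixes a half-edge of $S$. It follows that $H$ is elliptic in $S$ and fixes $v$. So $H$ has length $k$, and $k\in I$. It also follows that $X$ cuts no other vertex of type 3.

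Suppose that $M_F\ne\es$. This set is $G_v$-invariant, so it is not a single point. Each $m\in M_v$ belongs to $M_B$ for some $B\subset G_v$ which contains $F$ and has length $k$. Both $Y_B$ and $Y_H$ contain the convex hull of $M_F$, so we are in the first case.

Otherwise $v$ is free. If $m\in M_H$, then $G_m\cap H$ fixes a half-edge at $v$ and preserves an interior axis, so it has finite image, and $m\in M_F$. Hence $M_H=\es$. By the first paragraph, $v$ is the only vertex cut by $X$. The proof of Lemma \ref{lem_change} shows that all vertices and aperiodic ends of the branch containing $\eps$ have the same colour. Take $q\in G_\eps$ with axis $b(\eps)$. Its powers leave every neighbourhood of $H$, so they eventually have this colour. They also eventually lie on the side of the axis of $h$ containing $b(\eps)$.
\end{proof}

If $T$ is a point, all sets $M_H$ with $H\in\cala$ are empty and there is no free vertex. Lemmas \ref{lem_ends}, \ref{lem_change} and \ref{lem_cut} then show that $\calx=\es$, and Theorem \ref{thm_RN} holds. From now on $T$ is not a point, and $\Omega$ is its set of aperiodic ends. These lift to aperiodic ends of $T_0$ with the same colours. We identify $X\in\calx$ with $\Omega(X)\subset\Omega$.

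\subsection{Essential and peripheral sets}

A ray of $T$ either stays eventually in a cylinder or determines a ray of $T_c$. This defines a map $\rho$ from $\Omega$ to the set of vertices and ends of $T_c$.

A \emph{direction} at a point $p\in T_c$ is a component $d$ of $T_c\setminus\{p\}$. Let $\Omega_d\ne\es$ be the set of ends sent by $\rho$ into $d$ or to an end of $d$. The \emph{pieces} at $p$ are the sets $\Omega_d$ and the one-point subsets of $\rho\m(p)$; they partition $\Omega$. At a cylinder $Y$, two distinct ends are in the same piece if and only if the line joining them contains no half-edge of $Y$.

A union of pieces at $p$ is \emph{saturated} at $p$. It is \emph{essential} at $p$ if it contains at least two pieces, and so does its complement. A set is \emph{peripheral} if it is a piece at the middle of an edge of $T_c$. This edge is unique, as $T_c$ has no vertex of valence 2.

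Let $p\ne p'$, and let $d$ be the direction at $p$ containing $p'$. The complement of $\Omega_d$ lies in a single piece at $p'$. Hence:
\begin{equation}\label{eq_side}
\text{if $A'$ is saturated at $p'$, then $A'\subset\Omega_d$ or $A'^*\subset\Omega_d$.}
\end{equation}
In particular, $A'$ is not essential at $p$, and it crosses no set saturated at $p$.

A vertex of $T_c$ is \emph{special} if it is a cylinder or a free vertex.

\begin{lem}\label{lem_enclose}
Each $X\in\calx$ is peripheral, or essential at a special vertex.
\end{lem}

\begin{proof}
No $\Omega(X)$ is a single end. It is therefore enough to show that $X$ is peripheral or saturated at a special vertex. This is clear in the second case of Lemma \ref{lem_cut}, so assume that this case does not occur.

If $|M_H|\ge2$, let $Y$ be the cylinder containing $Y_H$. A line through a point of $M_H$, or through two points of $M_v$ with $v$ cut by $X$, contains a half-edge of $Y$. So $X$ is saturated at $Y$ by Lemma \ref{lem_change}.

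If $|M_H|\le1$, no vertex is cut, and Lemma \ref{lem_change} shows that $X$ is one side of a midpoint $m$. It is saturated at any cylinder containing $m$, and peripheral if there is no such cylinder.
\end{proof}

The next lemma is where separability is used.

\begin{lem}\label{lem_approx}
Let $H\in\cala$, and let $M\subset M_H$ be finite. Let $A\subset\Omega$ be such that two ends are on the same side of $A$ if and only if the line joining them meets $M$ an even number of times. If $A$ crosses a set $D\subset\Omega$, then so does some $X\in\calx$.
\end{lem}

\begin{proof}
Choose an end in each of the four intersections. The set $HM$ is within bounded distance of a point or an axis, so the lines joining these aperiodic ends contain only finitely many of its points. The groups $H\cap G_m$ are separable in $H$. There is therefore a finite index subgroup $H'\subset H$ such that $H'M$ meets these lines only in points of $M$.

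Colour the vertices of $T$ outside $H'M$ so that the colour changes exactly when one passes through a point of $H'M$, and give all points of $H'M$ the same colour. This colouring is invariant under a subgroup of index at most 2 in $H'$. Its two-coloured half-edges form finitely many orbits, and their stabilizers are virtually contained in $H$. It thus defines an almost invariant set over a group of $\cala$. This set, or its complement, agrees with $A$ on the four chosen ends.
\end{proof}

\begin{prop}\label{prop_prime}
Let $p$ be a special vertex. Every set $D\subset\Omega$ which is essential at $p$ is crossed by some $X\in\calx$.
\end{prop}

\begin{proof}
Suppose first that $p$ is a free vertex. Choose two pieces in $D$ and two in $D^*$. They correspond to four boundary geodesics. These can be grouped into two pairs, each consecutive in the cyclic order, and each having one member in $D$ and one in $D^*$. Some axis separates the two pairs. The extension of the associated half-plane set crosses $D$ by Lemma \ref{lem_cut}.

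Now let $p$ be a cylinder $Y$, and assume that no $X\in\calx$ crosses $D$. We regard $D$ and $D^*$ as colours. By Lemma \ref{lem_approx}, each half-edge of $T$ has a side whose aperiodic ends all have the same colour.

$\bullet$ We look for a vertex $w$ all of whose branches have a single colour. If $D$ is one side of a midpoint, we take $w$ to be this midpoint. Otherwise each half-edge has exactly one side with a single colour, and we orient it away from that side. At most one half-edge leaves a given vertex. They cannot all point to an end, since $D$ or $D^*$ would then have at most one element. So some vertex $w$ has no outgoing half-edge, as required.

$\bullet$ We have $w\in Y$, and both colours occur among the branches at $w$ which start with a half-edge of $Y$. Otherwise $D$ or $D^*$ would lie in one piece. Lemma \ref{lem_cyl} provides $H\in\cala$ and $m,m'\in M_H$ in branches of different colours. Let $A\subset D$ and $A'\subset D^*$ be the sets of ends beyond $m$ and $m'$, as seen from $w$.

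$\bullet$ If $A=D$, then $w$ is a midpoint by our choice. But there is then a vertex of valence at least 3 between $w$ and $m$, which provides ends in $D\setminus A$. So $A\neq D$, and similarly $A'\ne D^*$. Thus $A\cup A'$ crosses $D$. Lemma \ref{lem_approx}, applied to $\{m,m'\}$, gives a contradiction.
\end{proof}

By Lemma \ref{lem_enclose} and \eqref{eq_side}, the set $X$ of the proposition is itself essential at $p$.

\begin{lem}\label{lem_one}
If there are at least four pieces at a special vertex $p$, the sets of $\calx$ which are essential at $p$ form exactly one CCC. Any two pieces at $p$ are separated by one of these sets.
\end{lem}

\begin{proof}
Proposition \ref{prop_prime}, applied to the union of two pieces, gives an essential set separating them. Let $C$ be the CCC of an essential set. By Lemma \ref{lem_enclose} and \eqref{eq_side}, all its members are essential at $p$. Call \emph{atom} a maximal subset of $\Omega$ which is split by no member of $C$.

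Let $X'\in\calx\setminus C$. Each member of $C$ splits exactly one of $X'$, $X'^*$, and two members making opposite choices do not cross. Hence $X'$ or $X'^*$ is contained in an atom $D$.

If $X'$ is essential at $p$, then so is $D$, and some $X''\in\calx$ crosses $D$. Then $X''\notin C$, so $X''$ or $X''^*$ is contained in an atom. It is therefore contained in $D$ or disjoint from $D$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_RN}}

If $T$ is a cylinder, Lemmas \ref{lem_enclose} and \ref{lem_one} show that there is a single CCC. Assume otherwise.

A peripheral set crosses no member of $\calx$. We define an equivariant injection $\Phi:\calh\to T_c$ by sending the essential CCC at $p$ to $p$, and the CCC of a peripheral set to the middle of the corresponding edge. The members of $C\in\calh$ are saturated at $\Phi(C)$, and they separate any two directions at $\Phi(C)$. We check the hypotheses of Remark \ref{rem_star}.

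$\bullet$ \emph{Every closed edge meets $\Phi(\calh)$.} Suppose that one endpoint is a cylinder $Y$. If there are at least four pieces at $Y$, then $Y\in\Phi(\calh)$. If not, $|\bo Y|=3$ and $Y$ is finite by Lemma \ref{lem_cyl}. Take $H\in\cala$ such that $Y_H\subset Y$ contains a half-edge. The group $H$ and the stabilizers of the half-edges of $Y$ preserve $Y$, so virtually fix it, and they are therefore all commensurable. The three pieces at $Y$ are Boolean combinations of sets $Z_\eps$ with $\eps\subset Y$, so they belong to $\calx$.

If no endpoint is a cylinder, the edge contains a midpoint $m$ of $T$ whose half-edges lie in no cylinder. Take $H\in\cala$ with $m\in M_H$. Then $M_H=\{m\}$, so $H$ fixes $m$ and is commensurable with $G_m$. The two sides of $m$ belong to $\calx$.

$\bullet$ \emph{Betweenness is preserved.} Let $C_1,C_2,C_3$ be distinct. For $i=1,3$, let $d_i$ be the direction at $\Phi(C_2)$ containing $\Phi(C_i)$.

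If $d_1\ne d_3$, choose $X_2\in C_2$ containing $\Omega_{d_1}$ and disjoint from $\Omega_{d_3}$. By \eqref{eq_side}, there are $X_1\in C_1$ and $X_3\in C_3$ with $X_1\subset X_2\subset X_3$.

Conversely, suppose that $X_1\subset X_2\subset X_3$. If $X_1^*\subset\Omega_{d_1}$, then $X_2^*\subset X_1^*\subset \Omega_{d_1}$. Saturation gives $X_2^*=\Omega_{d_1}$, so $X_1=X_2$, which is absurd. Thus $X_1\subset\Omega_{d_1}$ by \eqref{eq_side}, and $\Omega_{d_1}\subset X_2$. Similarly $\Omega_{d_3}\subset X_2^*$, so $d_1\ne d_3$. \qed

\section{The regular neighbourhood of a finitely presented group}\label{sec_jsj}

\begin{thm}\label{thm_main}
Let $G$ be finitely presented, let $I\subset\N$ be non-empty, and let $n=\sup I$. Let $T_J$ be a JSJ tree over the VPC subgroups of length at most $n$, and let $T_c$ be its tree of cylinders as defined in Subsection \ref{sec_cyl}. The regular neighbourhood of all almost invariant sets over VPC subgroups with length in $I$ is equivariantly isomorphic to a subdivision of $T_c$.
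\end{thm}

Normalizing a JSJ tree yields a JSJ tree. In view of Theorem \ref{thm_RN}, it thus remains to prove:

\begin{thm}\label{thm_complete}
If $G$ is finitely presented, every JSJ tree over the VPC subgroups of length at most $n$ is complete.
\end{thm}

Besides Stallings' theorem, we rely on two known results. The first is the description of the shortest almost invariant sets.

\begin{thm}[{\cite{DS,SS}, as stated in \cite[Theorem 4.2]{GL}}]\label{thm_abs}
Let $k\ge1$. Let $\hat\Gamma$ be finitely presented, not VPC, and without splittings over VPC subgroups of length less than $k$. Let $\hat T$ be a JSJ tree over the VPC subgroups of length $k$. Each almost invariant set of length $k$ is equivalent to a Boolean combination of sets $Z_e$ with $e\subset\hat T$, or to the extension of a half-plane set of a QH vertex of $\hat T$.
\end{thm}

The second is the description of flexible vertices, which we only need when the JSJ tree is a point. A group is \emph{slender} if all its subgroups are finitely generated.

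\begin{thm}[{\cite{FP}, \cite[Theorem 6.2]{GLjsj}}]\label{thm_flex}
Let $\Gamma$ be finitely presented, $\calp$ a finite family of finitely generated subgroups, and $k\ge1$. Consider trees relative to $\calp$ whose edge stabilizers are VPC of length at most $k$. If the JSJ tree is a point but some tree is non-trivial, then $\Gamma$ is slender, or $(\Gamma,\calp)$ is QH with a fibre which is slender instead of VPC.
\end{thm}

\subsection{Sets of minimal length}

Let $\Gamma$ be finitely generated, and let $\calp$ be a finite family of VPC subgroups. An almost invariant subset of $\Gamma$ is \emph{relative} if it is adapted to every $P\in\calp$. We assume that a non-trivial relative set exists, and we let $k$ be the least length of such a set.

A Boolean combination of relative sets is relative as soon as it is almost invariant, by the criterion in terms of traversing. If its length is less than $k$, it is trivial.

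The next two lemmas are versions of arguments from \cite{DS} and \cite[Section 13]{SS}; see also \cite{SSrel}.

\begin{lem}\label{lem_sym}
Let $X,U$ be non-trivial relative sets over $H,L$, with $H$ of length $k$.
\begin{enumerate}
\item If an element of $H$ traverses $U$, then an element of $L$ traverses $X$. Moreover, $L$ has length $k$ and $H\cap L$ has length $k-1$.
\item If $L$ has length $k$, if $X$ crosses $U$, and if no element of $H$ traverses $U$, then $H$ and $L$ are commensurable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F=H\cap L$. Suppose that no element of $L$ traverses $X$. By Lemma \ref{lem_half}, after possibly replacing $X$ by $X^*$, the set $X\cap L$ is $F$-finite. The intersection of bounded neighbourhoods of $X$ and of $\bo U$ is then $F$-finite too.

Assume in addition that an element of $H$ traverses $U$. Let $\phi:H_0\to\Z$ be given by Lemma \ref{lem_half}, and take $h$ with $\phi(h)>0$. The set $W=X\cap(U\setminus hU)$ is invariant under $\ker\phi$, which has length $k-1$. The part of $\bo W$ coming from $\bo U$ or $h\bo U$ is $\ker\phi$-finite by the first paragraph. The part coming from $\bo X$ is close to a subset of $H_0$ on which $\phi$ is bounded, so it is $\ker\phi$-finite as well. Hence $W$ is trivial. As $W^*\supset X^*$, it is $W$ which is $\ker\phi$-finite. But then $X=\bigcup_i h^iW$ is $H$-finite, a contradiction. The first assertion follows, the lengths being given by Lemma \ref{lem_half}.

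In the second assertion, no element of $L$ traverses $X$, by the first one with the roles exchanged. Up to complementation, $\bo(X\cap U)$ is therefore $F$-finite. If $F$ had length less than $k$, the set $X\cap U$ would be trivial, hence small.
\end{proof}

\begin{lem}\label{lem_flat}
Let $U,U'$ be relative sets over groups $L,L'$ of length $k$. Suppose that a VPC subgroup $M$ contains an element traversing $U$ and an element traversing $U'$, and that $M\cap L$ and $M\cap L'$ are not commensurable. Then $\Gamma$ is VPC.
\end{lem}

\begin{proof}
Lemma \ref{lem_half} gives non-proportional homomorphisms $\phi,\phi':M_0\to\Z$, with $\ker\phi\subset L$ and $\ker\phi'\subset L'$. Choose $a\in\ker\phi'$ with $\phi(a)>0$, and $b\in\ker\phi$ with $\phi'(b)>0$. Then $a\in L'$ traverses $U$, and $b\in L$ traverses $U'$.

We first arrange that $L,L'\preceq M$. By Lemma \ref{lem_half} applied to $L'$, the group $L\cap L'$ has length $k-1$, and we may assume that $a$ normalizes a finite index subgroup $F_0$ of it. The group $L_0=\langle F_0,\ker\phi\rangle$ contains $F_0$ and $b$, so it has finite index in $L$. It is normalized by $a$. Thus $\langle L_0,a\rangle$ is VPC and virtually contains $L$ and $L'$. We replace $M$ by this group, and choose $\phi,\phi',a,b$ again.

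The set $W=(U\setminus aU)\cap(U'\setminus bU')$ is invariant under $N=\ker\phi\cap\ker\phi'$, which has length $k-1$. Its boundary is close to a subset of $M_0$ on which $\phi$ and $\phi'$ are bounded, so it is $N$-finite. Hence $W$ is trivial, and therefore $N$-finite.

Any $x\in\Gamma$ has a translate $a^ix$ in $U\setminus aU$. Since $b$ preserves $U$ and $aU$, some $b^ja^ix$ lies in $W$. So $\Gamma=MW$, and $M$ has finite index.
\end{proof}

\subsection{Reduction to the absolute case}

In this subsection $\Gamma$ is finitely presented and not VPC. Choose finitely many non-trivial relative sets of length $k$, and let $\calw$ consist of their translates and the complements of these. We view each member of $\calw$ as being over its full stabilizer, which is VPC of length $k$.

\begin{lem}\label{lem_enlarge}
Suppose that $k\ge1$. Each $P\in\calp$ satisfies one of the following.
\begin{enumerate}
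\item[(a)] $P\preceq P'$, where $P'$ is finitely generated, $P'$ is not VPC of length less than $k$, and every member of $\calw$ is adapted to $P'$.
\item[(b)] $P\preceq H\cap L$, where $H,L$ are the stabilizers of sets $X,U\in\calw$, and an element of $H$ traverses $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $P\preceq H$, with $H$ the stabilizer of some $X\in\calw$. If no element of $H$ traverses a member of $\calw$, we take $P'=H$. If one of them traverses $U$, then (b) holds by Lemma \ref{lem_half}, since no element of $P$ traverses $U$.

We now assume that $P$ is virtually contained in no such stabilizer. We shall use $P$ to orient $\calw$, as in Sageev's construction \cite{Sag}.

Only finitely many members of $\calw$ have a boundary meeting a given finite set. Also, for some $r$, all their boundaries have connected $r$-neighbourhoods. Let $X\in\calw$ have stabilizer $H$. Outside finitely many $H$-orbits of sets $U\in\calw$, the $r$-neighbourhoods of $\bo U$ and $\bo X$ are disjoint, and one of the four intersections of $X$ or $X^*$ with $U$ or $U^*$ is then empty.

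$\bullet$ \emph{The group $N_X$ of elements of $H$ preserving every $U\in\calw$ which crosses $X$ has length at least $k-1$.} Such sets $U$ form finitely many $H$-orbits. By Lemma \ref{lem_sym}, the stabilizer $L$ of $U$ is commensurable with $H$, or an element of $H$ traverses $U$. In the first case the orbit of $U$ is finite. In the second case $H\cap L$ has length $k-1$, and it contains a finite index subgroup having finitely many $H$-conjugates (Lemma \ref{lem_half}). All groups $H\cap L$ of the second kind are commensurable, by Lemma \ref{lem_flat} with $M=H$. So $N_X$ contains a finite intersection of groups, each commensurable with $H$ or with one fixed subgroup of length $k-1$.

$\bullet$ Let $\sigma$ be the set of $U\in\calw$ such that $P\cap U^*$ is $L$-finite, where $L$ is the stabilizer of $U$. It is $P$-invariant, and it contains exactly one of $U,U^*$ for each $U$. Two members of $\sigma$ never have small intersection. Otherwise $P$ would be covered by finitely many cosets of their stabilizers, and B.~H.~Neumann's lemma would contradict our assumption on $P$.

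\emph{All but finitely many members of $\sigma$ contain $1$.} Indeed, the others meet $P$ without containing it, so they lie in finitely many $P$-orbits. Each orbit contributes finitely many, because $P\cap U^*$ is a finite union of cosets of $P\cap L$.

$\bullet$ \emph{Some $X\in\sigma$ is minimal for $<$.} Fix $X_0\in\sigma$, with stabilizer $H_0$. The sets $U<X_0$ in $\calw$ are contained in $X_0$, apart from finitely many $H_0$-orbits for which $U\cap X_0^*$ is $H_0$-finite. So a point $y\in X_0^*$ far from $H_0$ belongs to none of them. Those which contain $1$ separate $1$ from $y$, and there are finitely many. Thus only finitely many $U\in\sigma$ satisfy $U<X_0$.

$\bullet$ Let $X$ be minimal, with stabilizer $H$. A set $U\in\sigma$ which does not cross $X$ satisfies $U\ge X$ or $U>X^*$, because $U<X$ and $U\le X^*$ are excluded. This condition cannot hold for both $U$ and $U^*$. It therefore characterizes the members of $\sigma$ not crossing $X$, and these form an $H$-invariant set. The remaining members of $\sigma$ are fixed by $N_X$. Hence $\sigma$ is invariant under $P'=\langle P,N_X\rangle$.

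For $U\in\calw$ with stabilizer $L$, the set $\{g\mid g\m U\in\sigma\}$ is invariant under $L$ on the left and under $P'$ on the right. It differs from $U=\{g\mid 1\in g\m U\}$ by finitely many cosets of $L$. So $U$ is adapted to $P'$. Finally, $N_X$ has infinite index in $P'$, so $P'$ is not VPC of length less than $k$.
\end{proof}

A \emph{$k$-tree} is a $\Gamma$-tree relative to $\calp$ whose edge stabilizers are VPC of length at most $k$. The sets $Z_e$ of a $k$-tree are relative, so its edge stabilizers have length exactly $k$. Universal ellipticity of a $k$-tree is meant with respect to $k$-trees.

\begin{prop}\label{prop_rel}
Let $\Gamma$ be finitely presented and not VPC.
\begin{enumerate}
\item Every relative set is adapted to the edge stabilizers of any universally elliptic $k$-tree.
\item If every universally elliptic $k$-tree is trivial, then $k\ge1$, and $(\Gamma,\calp)$ is QH with fibre of length $k-1$.
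\end{enumerate}
\end{prop}

\begin{proof}
We use the standard device of attaching a direct product to force a subgroup to be elliptic (see \cite{GLjsj}). Given $\calw$, choose $P'$ for each $P$ satisfying (a). If $k=0$, take instead $P'=P$ for each infinite $P$. Let $\hat\Gamma$ be obtained by amalgamating $\Gamma$ with $P'\times\Z^{k+2}$ along each $P'$. It is finitely presented and not VPC. Every $X\in\calw$ has an extension $\hat X\subset\hat\Gamma$.

$\bullet$ Let $\hat\Gamma$ act on a tree with VPC edge stabilizers of length at most $k$. Each $\Z^{k+2}$ fixes a unique point, so $P'\times\Z^{k+2}$ is elliptic. If a group $P$ satisfying (b) were not elliptic, $H$ and $L$ would preserve its line. By Lemma \ref{lem_sym}, we could then apply Lemma \ref{lem_flat} to the stabilizer of this line in $\Gamma$, and $\Gamma$ would be VPC. Thus \emph{the action of $\Gamma$ is relative to $\calp$}.

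If edge stabilizers have length less than $\max(k,1)$, each $P'$ has a unique fixed point. So $\hat\Gamma$ is elliptic as soon as $\Gamma$ is.

When $k=0$, the group $\hat\Gamma$ has more than one end, and Stallings' theorem now gives a non-trivial $0$-tree for $\Gamma$. Both assertions follow in this case. When $k\ge1$, we see that $\hat\Gamma$ has no splitting of length less than $k$, so Theorem \ref{thm_abs} applies to its JSJ tree $\hat T$. In particular, \emph{an element fixing an edge of $\hat T$ traverses no set of length $k$}.

$\bullet$ We prove the first assertion. Let $e$ be an edge of a universally elliptic $k$-tree $T_1$, which we may assume to have one orbit of edges. Suppose that $h\in\Gamma_e$ traverses a relative set $U$. Then $U$ has length $k$ by Lemma \ref{lem_sym}. We construct $\calw$ and $\hat\Gamma$ from $Z_e$ and $U$.

No element of a group $P'$ traverses a translate of $Z_e$, so $P'$ is elliptic in $T_1$. Therefore $T_1$ extends to a one-edge splitting of $\hat\Gamma$ over $\Gamma_e$. This splitting is universally elliptic by the previous step, so $\hat T$ dominates it. It follows that $\Gamma_e$ contains an edge stabilizer of $\hat T$, necessarily with finite index. A power of $h$ then fixes an edge of $\hat T$ and traverses $\hat U$, a contradiction.

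$\bullet$ For the second assertion, suppose first that there is a non-trivial $k$-tree, and apply Theorem \ref{thm_flex}. A slender group which is not elliptic preserves a unique line. As $\Gamma$ is not VPC, it preserves no line in a $k$-tree. So $\Gamma$ is not slender, and its slender fibre $F$ is elliptic in every $k$-tree. Being normal, $F$ acts trivially on these trees, so it is VPC of length at most $k$. If its length were $k$, all $k$-trees would be universally elliptic. Since $\Gamma$ contains a VPC subgroup of length $k$, the length of $F$ is exactly $k-1$.

$\bullet$ Finally, suppose that all $k$-trees are trivial. Construct $\calw$ and $\hat\Gamma$ from one set $X$, over $H$. The group $\Gamma$ fixes a vertex $v$ of $\hat T$, and $\hat X$ cuts $v$. By Theorem \ref{thm_abs}, $v$ is QH and $\hat X$ comes from a half-plane set at $v$. The fibre $\hat F$ of $v$ thus has length $k-1$, and $\hat F\preceq H\subset\Gamma$. The image of $\Gamma$ in $\hat\Gamma_v/\hat F$ is finitely generated and non-elementary, hence convex cocompact. It remains to consider the groups $P\in\calp$.

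In case (b), both $H$ and $L$ virtually contain $\hat F$, so $H\cap L$ is commensurable with $\hat F$, and $P$ has finite image. In case (a), the group $P'\times\Z^{k+2}$ is elliptic in $\hat T$. It does not fix $v$, because $\hat\Gamma_v$ contains no $\Z^{k+2}$. So $P'$ fixes an edge at $v$. If the image of $P$ is infinite, its axis is then a boundary geodesic for $\hat\Gamma_v$, and a fortiori for $\Gamma$.
\end{proof}

\begin{lem}\label{lem_plane}
In the second case of Proposition \ref{prop_rel}, every non-trivial relative set $X$ is equivalent to a half-plane set.
\end{lem}

\begin{proof}
We first show that each boundary geodesic $b$ is the axis of an element conjugate into a group of $\calp$. If not, join $b$ to one of its translates by a geodesic segment. The two sides of this segment in the convex hull define a non-trivial almost invariant set over $F$. The axis of any element traversing it meets the segment, so this set is relative. This contradicts the minimality of $k$.

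The group $H$ of $X$ has length $k$, so it contains a finite index subgroup of $F$ which is normal in $\Gamma$. Hence $X$ is equivalent to $XF$, the preimage of a set $\bar X\subset\Sigma$ which is almost invariant over a two-ended group $\bar H$. Let $\gamma$ be the axis of $\bar H$, and let $\Lambda_0$ be $\Lambda$ minus the endpoints of $\gamma$.

The boundary of $\bar X$ is close to $\gamma$. So the colour of $\bar X$ is constant near each point of $\Lambda_0$, and we get a locally constant colouring of $\Lambda_0$. The two endpoints of a boundary geodesic $b\ne\gamma$ have the same colour, since an element with axis $b$ does not traverse $X$. The colouring is therefore constant on each side of $\gamma$.

Any sequence in $\Sigma$ moving away from $\gamma$ accumulates on $\Lambda_0$ after translation by elements of $\bar H$. So, outside an $\bar H$-finite set, the colour of $\bar X$ only depends on the side of $\gamma$. As $X$ is non-trivial, $\gamma$ is interior and the two sides have different colours.
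\end{proof}

\subsection{Proof of Theorem \ref{thm_complete}}

All $G$-trees here have VPC edge stabilizers of length at most $n$. Let $S$ be obtained from the JSJ tree $T_J$ by collapsing the edges whose stabilizer is not firm.

\emph{We claim that $S$ dominates every tree $S'$ with firm edge stabilizers.} A hyperbolic element of a tree traverses some $Z_e$, so firm groups are universally elliptic, and $T_J$ dominates $S'$. If $G_e$ is not firm, with $e\subset T_J$, it therefore fixes a unique vertex of $S'$. This vertex is the same for two adjacent such edges, because the stabilizer of their common endpoint is elliptic in $S'$. So the stabilizer of each collapsed subtree is elliptic in $S'$, and the claim follows.

Let $v$ be a vertex of $S$ which is not of type 1 or 2. The group $\Gamma=G_v$ is finitely presented, since $G$ and the edge stabilizers are. Let $\calp$ represent the conjugacy classes of incident edge groups. They are firm, so $X\cap\Gamma$ is relative for each $X\subset G$ of length at most $n$. One of these sets is non-trivial, so $k$ is defined and $k\le n$. Any $k$-tree may be used to refine $S$ at $v$.

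Suppose that some universally elliptic $k$-tree is non-trivial. By Proposition \ref{prop_rel}, no element of its edge stabilizers traverses a set $X\cap\Gamma$ as above, so these stabilizers are firm. Refining $S$ gives a tree with firm edge stabilizers in which $\Gamma$ is not elliptic, contrary to the claim.

Hence $v$ is QH, with fibre of length $k-1$. By Lemma \ref{lem_plane}, the sets cutting $v$ restrict to half-plane sets, up to equivalence.

If $\Gamma$ were not elliptic in $T_J$, its minimal subtree would be a non-trivial $k$-tree, since VPC subgroups of $\Gamma$ have length at most $k$. Edge stabilizers of $T_J$ are elliptic in all refinements of $S$, so this $k$-tree would be universally elliptic. We have just ruled this out. Thus $v$ is of type 3. \qed

\section{Finitely generated groups}\label{sec_fg}

\begin{thm}\label{thm_fg}
There is a one-ended group $G$ with three generators such that $RN(\calx)$ is disconnected, where $\calx$ is the family of non-trivial almost invariant sets over two-ended subgroups.
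\end{thm}

\begin{proof}
The construction is modelled on Dunwoody's inaccessible group \cite{Dun}. Let $R=(\Z/3)\wr\Z$, and let $t$ generate $\Z$. Let $F_i\subset R$ be the sum of the copies of $\Z/3$ with indices $1,\dots,i$, with $F_0=1$, and let $F_\infty=\bigcup F_i$.

For $i\ge1$, let $P_i=\Z^3\rtimes F_i$, where $F_i$ acts through $F_i/F_{i-1}$ by cyclically permuting a basis $a_i,b_i,c_i$. Set $z_i=a_ib_ic_i$ and $Q_i=\langle z_i\rangle\times F_i\subset P_i$. Embed $Q_i$ into $P_{i+1}$ by $z_i\mapsto a_{i+1}$ and the inclusion $F_i\subset F_{i+1}$. Define
\[
G=\bigl(P_1*_{Q_1}P_2*_{Q_2}\cdots\bigr)*_{F_\infty}R .
\]
Since $P_i=\langle a_i,F_i\rangle$ and $a_{i+1}\in P_i$, the group $G$ is generated by $a_1$ and two generators of $R$. The groups $P_i$ and $R$ are one-ended, and the amalgamated subgroups are infinite. So $G$ does not split over a finite group, and it is one-ended.

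For each $j$ we may write $G=P_1*_{Q_1}\cdots *_{Q_{j-1}}P_j*_{Q_j}B_j$, with $R\subset B_j$. Let $e_i$ be the edge of the Bass--Serre tree with stabilizer $Q_i$ in this decomposition, and let $v_1$ be the vertex with stabilizer $P_1$. Let $Z_i$ be the set of $g$ such that $gv_1$ is on the same side of $e_i$ as $v_1$. It does not depend on $j\ge i$. Since $t\in B_j\setminus Q_j$, we have
\[
Z_1\subset Z_2\subset Z_3\subset\dots\subset tZ_1^* .
\]
The groups $Q_i$ are pairwise non-commensurable. Otherwise a power of some $z_i$ would fix $e_{i+1}$, whereas $a_{i+1}$ and $z_{i+1}$ are independent.

As $P_i$ has length 3, Lemma \ref{lem_half} shows that no element of $Q_i$ traverses a set of $\calx$. We apply Lemma \ref{lem_sym} with $\calp=\es$ and $k=1$. It shows that all sets in the CCC $C_i$ of $Z_i$ are over groups commensurable with $Q_i$. The $C_i$ are therefore distinct, and infinitely many of them lie between $C_1$ and the CCC $C'$ of $tZ_1$.

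Any CCC other than $C_i$ lies on a well-defined side of $Z_i$: up to complementation, its members are all $\le Z_i$ or all $\le Z_i^*$. Two CCC's on opposite sides have $C_i$ between them, so they belong to no common star. A path from $C_1$ to $C'$ in $RN(\calx)$ would thus pass through infinitely many $C_i$.
\end{proof}

\end{document}
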